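\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{subsec}[thm]{}
\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}
\newcommand{\topic}[1]{\begin{subsec}\textbf{#1.}\end{subsec}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\lam}{\lambda}
\newcommand{\Map}{\operatorname{Map}}

\title[Homology of equivariant projective spaces]
{A short proof of the homology decomposition of equivariant projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

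\begin{document}

\begin{abstract}
Basu, Dey and Karmakar proved that, for a cyclic group, the $H\uZ$-homology of
the complex and quaternionic projective spaces of multiples of the regular
representation is a wedge of suspensions of $H\uZ$. The same holds for the
equivariant classifying spaces of $S^1$ and $S^3$. We reprove this theorem
without computing any part of the coefficient ring. The obstructions to the
splitting lie in first cohomology groups, which vanish because taking invariants
is left exact. The argument gives a splitting criterion for every finite group.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof that certain equivariant projective spaces have
free homology. A linear action of a group $G$ on a complex or quaternionic vector
space induces an action on its space of lines. If we forget the action, the
homology of this space can be read off from its cells, as they all have even
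dimension.

The equivariant theory that we consider is represented by the Eilenberg--MacLane
$G$-spectrum $H\uZ$ of the constant Mackey functor $\uZ$. For cyclic $G$, a
projective space can still be built one cell at a time, but the cells are now
unit disks of representations. Their attaching maps give elements of the
$RO(G)$-graded ring $\pi^G_\bigstar(H\uZ)$. This ring is non-zero in many odd
degrees, so parity alone no longer settles the calculation.

Lewis \cite{Lewis} treated complex projective spaces for $G=C_p$, with Burnside
ring coefficients, by computing the cohomology of a point. The resulting
$H\uZ$-splitting of $B_{C_p}S^1$ is recorded in \cite[\S2]{SW}. Basu and Ghosh
\cite{BG} proved freeness theorems for cyclic groups of square-free order. For
general cyclic groups the coefficient ring is intricate, as the computations in
\cite{BD,DH} show. Basu, Dey and Karmakar nevertheless obtained the following
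decompositions \cite[Theorem A]{BDK}, which we reprove in full (see Theorems
\ref{complex} and \ref{quat}).

\begin{thma}
Let $G=C_n$ and $m\geq 1$. There are equivalences of $H\uZ$-modules as follows.

\noindent a) With $\phi_k=\lam^{-k}\sum_{i=0}^{k-1}\lam^i$,
\[
H\uZ\wedge P(m\rho_\C)_+\simeq\bigvee_{k=0}^{mn-1}H\uZ\wedge S^{\phi_k},
\qquad
H\uZ\wedge B_GS^1_+\simeq\bigvee_{k=0}^{\infty}H\uZ\wedge S^{\phi_k}.
\]
b) With $W_k=\lam^{-k}\sum_{i=0}^{k-1}(\lam^i+\lam^{-i})$,
\[
H\uZ\wedge P_\Hyp(m\rho_\Hyp)_+\simeq\bigvee_{k=0}^{mn-1}H\uZ\wedge S^{W_k},
\qquad
H\uZ\wedge B_GS^3_+\simeq\bigvee_{k=0}^{\infty}H\uZ\wedge S^{W_k}.
\]
\end{thma}

The difficulty in \cite{BDK} lies in a vanishing theorem for
$\pi^G_\bigstar(H\uZ)$, which extends a result of \cite{BDK22}. Its proof reduces
to groups of prime power order and shifts the degree along the cofibre sequences
of Euler classes. It also uses the homology of the circle $S(\lam)$ and the
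Anderson duality $I_\Z H\uZ\simeq\Sigma^{2-\lam}H\uZ$.

We replace all of these steps by one observation. Each obstruction is a class in
$H^1_G$ of a sphere $S^{V-W}$ which has no cells in negative dimensions.
Non-equivariantly, a cocycle representing this class is the coboundary of a
\emph{unique} $0$-cochain, and uniqueness forces that cochain to be invariant.
This does not recover every degree in the vanishing theorem of \cite{BDK}, but it
covers all those needed for Theorem A. It also makes no use of the structure of
$G$, and so we obtain the following criterion (see Theorem \ref{split}).

\begin{thmb}
Let $G$ be a finite group. Let $X$ be a $G$-space built by successively attaching
cells $D(V_0),D(V_1),\dots$, where $\dim V_{k+1}\geq\dim V_k+2$ and
$\dim V_{k+1}^H\geq\dim V_k^H$ for all $k$ and all $H\leq G$. Then
$H\uZ\wedge X_+\simeq\bigvee_k H\uZ\wedge S^{V_k}$.
\end{thmb}

The surrounding steps are known, and we include their proofs. Splitting off one
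cell at a time is the method of \cite{Lewis}, followed in \cite{BDK}. The cell
structures are the ones used in \cite{BDK}, where the quaternionic one is taken
from Chonoles \cite{Chonoles}. The connectivity of $S^{V-W}$ is standard. The use
of invariant cochains for vanishing in low degrees has a precedent in the gap
argument of Hill, Hopkins and Ravenel \cite[\S3, Proposition 3.20]{HHR}. Our
contribution is the proof of Theorem \ref{vanish} and its use here. We do not
revisit the results of \cite{BDK} on cohomology operations, slices or ring
structures.

\topic{Organization}
In \S\ref{cochains} we recall cellular cochains and the connectivity of virtual
spheres. The vanishing theorem and Theorem B are proved in \S\ref{vanishing}, and
Theorem A is deduced in \S\ref{projective}.

\begin{notation}
The following conventions are in force.
\begin{itemize}
\item $G$ is a finite group, and $[-,-]^G$ denotes maps in the genuine
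equivariant stable homotopy category. For a $G$-spectrum $Y$ we put
$H^j_G(Y)=[Y,\Sigma^jH\uZ]^G$.
\item An orthogonal representation $V$ has real dimension $|V|$, unit disk
$D(V)$, unit sphere $S(V)$ and one-point compactification $S^V$. We write
$S^{V-W}=S^V\wedge S^{-W}$.
\item For $G=C_n$ we fix a generator $g$ and put $\zeta=e^{2\pi\sqrt{-1}/n}$. The
complex character $\lam$ sends $g$ to $\zeta$. The regular representations are
$\rho_\C=\sum_{i=0}^{n-1}\lam^i$ and $\rho_\Hyp=\Hyp\otimes_\C\rho_\C$.
\item Empty sums are zero, so $\phi_0=W_0=0$.
\end{itemize}
\end{notation}

\section{Equivariant cochains with integer coefficients}\label{cochains}

A $G$-spectrum $Y$ is \emph{connective} if $\pi_j^H(Y)=0$ for all $j<0$ and all
$H\leq G$. We use three foundational facts, for which see
\cite[Ch.~XII--XIII]{May} and \cite[\S3]{HHR}.
\begin{enumerate}
\item[(i)] The suspension spectrum of a based $G$-CW complex is connective.
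\item[(ii)] A connective $G$-spectrum is equivalent to a $G$-CW spectrum with no
cells of negative dimension.
\item[(iii)] For such a $G$-CW spectrum $Y$, with skeleta $Y^j$, the groups
$H^*_G(Y)$ are computed by the cellular cochains
$C^j_G(Y)=[Y^j/Y^{j-1},\Sigma^jH\uZ]^G$.
\end{enumerate}

In (iii), write $Y^j/Y^{j-1}\simeq (T_j)_+\wedge S^j$ for a $G$-set $T_j$. The
ordinary cellular cochains $C^j(Y)=\Map(T_j,\Z)$ of the underlying spectrum form
a complex of $G$-modules, and forgetting equivariance gives a cochain map
$C^*_G(Y)\to C^*(Y)$. Since $\uZ$ is constant, on each orbit $G/H\subset T_j$
this map includes $\uZ(G/H)=\Z$ as the constant functions. Therefore
\begin{equation}\label{inv}
C^*_G(Y)=C^*(Y)^G .
\end{equation}

\begin{prop}\label{conn}
If $|V^H|\geq|W^H|$ for all $H\leq G$, then $S^{V-W}$ is connective.
\end{prop}

\begin{proof}
Fix $H\leq G$ and $j<0$. We must show that $[\Sigma^jS^W,S^V]^H=0$. The sphere
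$S^W$ is a finite $H$-CW complex \cite{Illman}, so it suffices to show that
$\pi^K_{r+j}(S^V)=0$ for each of its cells $H/K\times D^r$. Such a cell has
$r\leq|W^K|\leq|V^K|$. Writing $V=V^K\oplus V'$ as a $K$-representation, we get
\[
\pi^K_{r+j}(S^V)=\pi^K_{r+j-|V^K|}(S^{V'}),
\]
which is zero by (i) because the degree is negative.
\end{proof}

\section{Vanishing in $\pi^G_\bigstar(H\uZ)$ for finite groups}\label{vanishing}

The next theorem is the only information about the coefficient ring that we need.

\begin{thm}\label{vanish}
Suppose that $|V|\geq|W|+2$, and that $|V^H|\geq|W^H|$ for all $H\leq G$. Then
\[
\pi^G_{V-W-1}(H\uZ)=[S^V,\Sigma H\uZ\wedge S^W]^G=0 .
\]
\end{thm}

\begin{proof}
The group in question is $H^1_G(Y)$ for $Y=S^{V-W}$. By Proposition \ref{conn}
and (ii), we may take $Y$ to be a $G$-CW spectrum with no cells of negative
dimension. Its underlying spectrum is a sphere of dimension at least $2$, so the
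sequence
\[
0\longrightarrow C^0(Y)\longrightarrow C^1(Y)\longrightarrow C^2(Y)
\]
is exact. Taking $G$-invariants is left exact, so the sequence of invariants is
exact as well. By \eqref{inv}, this gives $H^1_G(Y)=0$.
\end{proof}

The splitting criterion follows by induction on the cells.

\begin{thm}\label{split}
Let $X=\bigcup_{0\leq k<N}X_k$ with $N\leq\infty$, where $X_{-1}=\varnothing$ and
$X_k$ is obtained from $X_{k-1}$ by attaching $D(V_k)$ along a $G$-map
$S(V_k)\to X_{k-1}$. Suppose that
\begin{equation}\label{mono}
|V_{k+1}|\geq|V_k|+2\quad\text{and}\quad|V_{k+1}^H|\geq|V_k^H|
\end{equation}
whenever $k+1<N$ and $H\leq G$. Then, as $H\uZ$-modules,
\[
H\uZ\wedge X_+\simeq\bigvee_{0\leq k<N}H\uZ\wedge S^{V_k}.
\]
\end{thm}

\begin{proof}
Suppose that we have a module equivalence
$\bigvee_{i<k}H\uZ\wedge S^{V_i}\to H\uZ\wedge(X_{k-1})_+$, which is vacuous for
$k=0$. Consider the cofibre sequence of modules
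\[
H\uZ\wedge(X_{k-1})_+\to H\uZ\wedge(X_k)_+\to H\uZ\wedge S^{V_k}
\xrightarrow{\ \partial\ }\Sigma H\uZ\wedge(X_{k-1})_+ .
\]
The source of $\partial$ is the free module on $S^{V_k}$, so $\partial$ is an
element of
\[
[S^{V_k},\Sigma H\uZ\wedge(X_{k-1})_+]^G\cong
\bigoplus_{i<k}\,[S^{V_k},\Sigma H\uZ\wedge S^{V_i}]^G .
\]
This group is zero by \eqref{mono} and Theorem \ref{vanish}. The sequence
therefore splits, and a choice of section extends the given equivalence to $X_k$.

If $N=\infty$, the chosen sections define a map
$\bigvee_kH\uZ\wedge S^{V_k}\to H\uZ\wedge X_+$. On each $\pi^H_*$ it induces the
colimit of the isomorphisms at the finite stages, so it is an equivalence.
\end{proof}

\section{Homology decompositions for projective spaces}\label{projective}

We now take $G=C_n$. It remains to describe the cells of the projective spaces
and to check \eqref{mono}.

\topic{The cellular filtration}
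Let $\F$ be $\C$ or $\Hyp$. Regard $\F^\infty=\bigoplus_{i\geq0}\F$ as a left
$\F$-vector space, on which $g$ acts by $(x_i)\mapsto(x_i\zeta^i)$. Let $X_k$ be
the space of lines in the span of the coordinates $x_0,\dots,x_k$. The first $mn$
coordinates span $m\rho_\F$, so $X_{mn-1}$ is the projective space of $m\rho_\F$.
The union $X=\bigcup_kX_k$ is the projective space of $\infty\rho_\F$. This is
the standard model, also used in \cite{BDK}, for $B_GS^1$ when $\F=\C$ and for
$B_GS^3$ when $\F=\Hyp$.

Let $V_k$ be $\F^k$ with the orthogonal action
\begin{equation}\label{action}
g\cdot(y_i)_{0\leq i<k}=(\zeta^{-k}y_i\zeta^i)_{0\leq i<k}.
\end{equation}
The usual characteristic map
\begin{equation}\label{char}
D(V_k)\to X_k,\qquad y\mapsto\big[\,y_0:\dots:y_{k-1}:\sqrt{1-\|y\|^2}\,\big]
\end{equation}
sends $S(V_k)$ into $X_{k-1}$, and sends the open disk homeomorphically onto
$X_k\setminus X_{k-1}$. It is equivariant: after applying $g$ to the image of
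$y$, multiply all homogeneous coordinates on the left by $\zeta^{-k}$ to obtain
the image of $g\cdot y$. Thus $X_k$ is obtained from $X_{k-1}$ by attaching
$D(V_k)$.

\topic{Complex projective spaces}
For $\F=\C$, formula \eqref{action} says that $V_k=\phi_k$.

\begin{thm}\label{complex}
The decompositions of Theorem A(a) hold.
\end{thm}

\begin{proof}
We have $\phi_k=\lam^{-1}+\dots+\lam^{-k}$, so $\phi_{k+1}=\phi_k+\lam^{-k-1}$
and \eqref{mono} holds. Apply Theorem \ref{split} with $N=mn$ and with
$N=\infty$.
\end{proof}

\begin{exam}
Let $C_2$ act on $\C P^r$, $r\leq\infty$, by complex conjugation. The maps
\eqref{char} are again equivariant, now with $V_k=k(1+\sigma)$ for the real sign
representation $\sigma$. Theorem \ref{split} gives
$H\uZ\wedge\C P^r_+\simeq\bigvee_{k=0}^rH\uZ\wedge S^{k(1+\sigma)}$, which is
another of the decompositions in \cite[\S4]{BDK}.
\end{exam}

\topic{Quaternionic projective spaces}
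For $\F=\Hyp$, write a quaternion as $z+w\mathbf j$ with $z,w\in\C$. Since
$\mathbf j\zeta=\zeta^{-1}\mathbf j$, we have
\[
\zeta^{-k}(z+w\mathbf j)\zeta^i=\zeta^{i-k}z+\zeta^{-i-k}w\mathbf j .
\]
So \eqref{action} says that $V_k=\sum_{i=0}^{k-1}(\lam^{i-k}+\lam^{-i-k})=W_k$.

\begin{thm}\label{quat}
The decompositions of Theorem A(b) hold.
\end{thm}

\begin{proof}
We have $|W_k|=4k$ and
$W_k=(\lam^{-1}+\dots+\lam^{-k})+(\lam^{-k}+\dots+\lam^{-2k+1})$, where each
bracket has $k$ terms. Hence, in the representation ring,
\[
W_{k+1}-W_k=\lam^{-k-1}+\lam^{-2k-1}+(\lam^{-2k}-\lam^{-k}).
\]
A subgroup that acts trivially on $\lam^{-k}$ also acts trivially on
$\lam^{-2k}$. It follows that $|W_{k+1}^H|\geq|W_k^H|$ for every $H$, and
\eqref{mono} holds. Apply Theorem \ref{split} with $N=mn$ and with $N=\infty$.
\end{proof}

\end{document}
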